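\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\cald}{{\cal D}}
\newcommand{\cm}{{\cal C}_{\rm max}}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\D}{\Delta}

\title{A short proof of the scaling window for a random graph with a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami and Molloy located the scaling window for a random graph with a given degree sequence in terms of two parameters $Q$ and $R$: it is the range $|Q|=O(n^{-1/3}R^{2/3})$, where the largest component has order $n^{2/3}R^{-1/3}$. We give a short proof of their bounds on the largest component inside, below and above the window, under their hypotheses. The graph is built from independent samples taken with replacement. The upper bounds then come from Chebyshev's inequality at a single time, and the lower bounds from a random walk with independent steps. We also show that their estimate for the probability of a multicyclic component below the window needs a second term, and we prove the corrected estimate.
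\end{abstract}

\section{Introduction}

The largest component of $G_{n,p}$ passes from logarithmic to linear size as $np$ crosses $1$ \cite{er}. Work of Bollob\'as \cite{bb2} and {\L}uczak \cite{tl} shows that the change takes place in the {\em scaling window} $np=1+O(n^{-1/3})$, where the largest component has order $n^{2/3}$.

For a random graph with a given degree sequence, Molloy and Reed \cite{mr} found a parameter $Q$ that plays the part of $np-1$. Hatami and Molloy \cite{hm} then determined the scaling window around $Q=0$. They explore the graph one edge at a time. The drift and variance of the resulting walk depend on its history, so they first prove that both are concentrated. They then apply the Optional Stopping Theorem to a series of sub- and supermartingales.

Here we give a proof in which the drift and variance never have to be tracked. We drive the exploration by independent samples, and compare it with two explicit functions of those samples. We need the first two moments of one function and the mean of the other. One argument then gives the upper bounds inside and below the window, and another gives the lower bounds inside and above it.

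\subsection{The main results}

Let $\cald=(d_v)$ be the degree sequence of some simple graph on $n$ vertices, and choose a simple graph with these degrees uniformly at random. Write $\cm$ for its largest component (with ties broken by a fixed rule), $|\cm|$ for the number of vertices of $\cm$, $\D$ for the maximum degree, and $n_i$ for the number of vertices of degree $i$. Set
\[
m=\sum_v d_v,\qquad Q=\frac1m\sum_v d_v(d_v-2),\qquad R=\frac1m\sum_v d_v(d_v-2)^2 .
\]
The hypotheses are those of \cite{hm}.

\medskip
\noindent{\bf Condition D} (with a constant $0<\z<\frac1{10}$){\bf :}
{\em
\begin{enumerate}
\item[(a)] $\D\le n^{1/3}R^{1/3}/\ln n$;
\item[(b)] $n_0=0$;
\item[(c)] $n_2\le(1-\z)n$;
\item[(d)] $|Q|\le\z/2$.
\end{enumerate}}

We number the theorems as in \cite{hm}. All our references to that paper are to the arXiv version of July 2009.

\begin{theorem}\label{t1}
Given $\lambda,\e,\z>0$, there are $A,B,N>0$ with the following property. If $n\ge N$, $\cald$ satisfies Condition D and $|Q|\le\lambda n^{-1/3}R^{2/3}$, then
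\begin{enumerate}
\item[(a)] $\Pr[\,|\cm|\le An^{2/3}R^{-1/3}]\le\e$;
\item[(b)] $\Pr[\,|\cm|\ge Bn^{2/3}R^{-1/3}]\le\e$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Given $\e,\z>0$ and $\omega=\omega(n)\to\infty$, there are $B,N>0$ with the following property. If $n\ge N$, $\cald$ satisfies Condition D and $Q<-\omega n^{-1/3}R^{2/3}$, then
\begin{enumerate}
\item[(a)] $\Pr[\,|\cm|\ge B\sqrt{n/|Q|}\,]<\e$;
\item[(b)] some component has more than one cycle with probability at most
\[
\frac{7R^2}{n|Q|^3}+\frac{4\D R}{nQ^2}\ \le\ \frac{7}{\omega^3}+\frac{4}{\omega^2\ln n}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
Given $\e,\z>0$ and $\omega=\omega(n)\to\infty$, there are $A,N>0$ with the following property. If $n\ge N$, $\cald$ satisfies Condition D and $Q>\omega n^{-1/3}R^{2/3}$, then
\[
\Pr[\,|\cm|\le AQn/R\,]<\e .
\]
\end{theorem}

Theorems \ref{t1}, \ref{t2}(a) and \ref{t3} are exactly the results of \cite{hm}. Theorem \ref{t2}(b) is not: the bound stated there is $20/\omega^3$. Ours implies that bound whenever $\omega\le3\ln n$ or $\D|Q|\le3R$, and it always tends to zero. Some such restriction is necessary, because the bound $20/\omega^3$ is false in general (Proposition \ref{pex}).

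Besides Markov's and Chebyshev's inequalities, we use only three textbook inequalities for independent variables and, as in \cite{hm}, Janson's formula for the probability that a configuration is simple. These are stated in Section \ref{spre}.

\subsection{The role of $\D$}

The logarithm in Condition D(a) plays no part in our bounds on $|\cm|$. The proofs of Theorems \ref{t1}, \ref{t2}(a) and \ref{t3} use only $\D=o(n^{1/3}R^{1/3})$. An example in Section 1.2 of \cite{hm} shows that Theorem \ref{t1}(b) fails if no such condition is imposed.

The term containing $\D$ in Theorem \ref{t2}(b) counts pairs of cycles that meet in a single vertex. In \cite{hm} these are treated as being no more numerous than the other minimal subgraphs with two cycles. However, they dominate the count when $\D|Q|$ is much larger than $R$.

\subsection{Related Work}

The proof in \cite{hm} adapts the martingale method of Nachmias and Peres \cite{np}. De Ambroggio \cite{da} streamlined that method for $G_{n,p}$, percolated regular graphs and two further models. He keeps optional stopping for the lower bound, and for the upper bound he compares the exploration with an i.i.d.\ walk and applies a ballot estimate.

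The closest work in our setting is by van der Hofstad, Janson and Luczak \cite{hjl}. They find the asymptotic size of the largest component above the window, which sharpens Theorem \ref{t3}. By comparison with a modified, supercritical degree sequence they deduce a version of Theorem \ref{t1}(b), already under the assumption $\D=o(n^{1/3}R^{1/3})$. For Theorem \ref{t1}(a) they refer to \cite{hm}. Under further assumptions on the degrees, limit laws inside the window are given in \cite{rio,jos,dhls}, and sharper bounds below it in \cite{rio,cp}.

Several of our ingredients are borrowed. Janson and Luczak \cite{jl} drive the exploration by independent lifetimes on the half-edges, and our sampling scheme is a discrete relative of theirs. The parabolic drift in Lemma \ref{lF} is the effect of size-biased sampling familiar from Aldous \cite{ald}. The random starting set in Section \ref{sup} is the ``ghost field'' of percolation theory \cite{ab,bchss}. The plan of Section \ref{slow}, in which a walk first rises and then stays positive, is that of \cite{np}. Section \ref{scyc} counts the same subgraphs as \cite{tl,hm}, and bounds the paths in the manner of \cite{sus}. Our contribution is to combine these ideas, through inequalities (\ref{eup}) and (\ref{elow}) below, so that the dependence in the exploration never has to be analysed.

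\section{Preliminaries}\label{spre}

From now on $\cald$ satisfies Condition D and $n$ is large. Asymptotic statements are uniform over such $\cald$ for fixed $\z$.

\subsection{Some Observations}

We abbreviate the two scales by $q=n^{-1/3}R^{2/3}$ and $T=n^{2/3}R^{-1/3}$. Then
\begin{equation}\label{esc}
RT=qn,\qquad q^2T=R,\qquad qT^2=n,\qquad \D\le\frac{n}{T\ln n}=\frac{\sqrt{RT}}{\ln n}.
\end{equation}

\begin{lemma}\label{lobs}
\mbox{}
\begin{enumerate}
\item[(a)] $n\le m\le3n$ and $\D\ge2$.
\item[(b)] $R-Q^2\ge R/2$ and $\sum_v d_v^3\le16mR/\z$.
\item[(c)] $\D=o(\sqrt n)$, $q=o(1)$ and $T\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\sum_v d_v^2=(2+Q)m\le3m$, so $m^2\le3mn$ by Cauchy--Schwarz. All degrees are positive, so $m\ge n$. They are not all $1$, since $Q\ne-1$.

(b) A vertex of degree other than $2$ contributes at least $1$ to $mR$. Hence $R\ge\z n/m\ge\z/3$, and $Q^2\le\z^2/4\le R/2$. The identity $d^3=d(d-2)^2+4d(d-1)$ gives $\sum_v d_v^3=m(R+4+4Q)\le m(R+5)\le16mR/\z$.

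(c) Since $|d_v-2|\le d_v$, we have $mR\le\D\sum_v d_v^2\le3m\D$. So $\D^3=o(nR)=o(n\D)$, and both $\D$ and $R$ are $o(\sqrt n)$. Thus $q=o(1)$ and $T=\sqrt{n/q}\to\infty$.
\end{proof}

\subsection{The Random Model}

We work in the configuration model \cite{bb}. Each vertex $v$ is given $d_v$ {\em copies}. A uniformly random perfect matching of the $m$ copies, called a {\em configuration}, defines a multigraph with degree sequence $\cald$. Conditioned on being simple, this multigraph is our random graph.

Janson \cite[Corollary 1.5]{sj} proved that if $m\to\infty$, $\sum_v d_v^2=O(m)$ and $\D=o(\sqrt m)$, then the multigraph is simple with probability
\[
\exp\left(\tfrac14-\tfrac14(2+Q)^2\right)+o(1).
\]
Lemma \ref{lobs} supplies these hypotheses. As $|Q|\le\frac1{20}$, we obtain:

\begin{proposition}\label{pcm}
The configuration is simple with probability at least $\frac13$. So any event is at most three times as likely for the random graph as for the configuration.
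\end{proposition}

Probabilities below refer to the configuration unless we say otherwise.

\subsection{Independent Variables}

Let $Z_1,\dots,Z_t$ be the partial sums of $t$ i.i.d.\ variables with mean zero and absolute value at most $M$. Let $\sigma^2=\Var(Z_t)>0$, and let ${\cal N}$ be a standard normal variable. We use two facts from \cite{dur}.

\medskip
\noindent{\bf Kolmogorov's Inequality.} {\em $\Pr[\max_{i\le t}|Z_i|>2\sigma]\le\frac14$.}

\medskip
\noindent{\bf The Berry--Esseen Theorem.} {\em $\bigl|\Pr[Z_t>x\sigma]-\Pr[{\cal N}>x]\bigr|\le3M/\sigma$ for all $x$.}

\medskip
We also use the following form of \cite[Theorem 3.1]{blm}.

\medskip
\noindent{\bf The Efron--Stein Inequality.} {\em Let $f,f_1,\dots,f_t$ be bounded functions of independent variables $x_1,\dots,x_t$, where $f_i$ does not depend on $x_i$. Then $\Var(f)\le\sum_i\Ex(f-f_i)^2$.}

\subsection{The Branching Process}

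Let $x_1,x_2,\dots$ be independent, uniformly random copies. They are drawn from all $m$ copies, {\em with replacement}. Let $v_i$ be the vertex of $x_i$, and put
\[
V_t=\{v_1,\dots,v_t\},\qquad \eta_i=d_{v_i}-2 .
\]
The $\eta_i$ are i.i.d., with $\Ex\eta_i=Q$ and $\Ex\eta_i^2=R$.

Fix an ordering of the copies and a starting set $S$ of vertices. We build a configuration in steps, beginning with no pairs. After step $i$, the vertices in $S\cup V_i$ are {\em discovered}, and the unpaired copies of discovered vertices are {\em active}. Let $Y_i$ be the number of active copies, so that $Y_0=d(S):=\sum_{v\in S}d_v$. The rule is:

\begin{quote}
{\bf Step $i$.} If $Y_{i-1}>0$, let $y$ be the first active copy, and pair $y$ with $x_i$ provided that $x_i$ is unpaired and $x_i\ne y$. In every other case, form no pair.
\end{quote}

\begin{lemma}\label{lunif}
For every $S$, with probability one the process pairs all the copies. The resulting configuration is uniformly distributed.
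\end{lemma}

\begin{proof}
Paired copies always belong to discovered vertices. So while $y$ is waiting for a partner, drawing $y$ or a paired copy changes nothing. Hence, given the past, $y$ receives a partner that is uniform among the other unpaired copies; there is such a copy because $m$ is even. If no copy is active but some are unpaired, then an undiscovered vertex is eventually drawn, and its copies become active. Each perfect matching therefore arises with probability $1/((m-1)(m-3)\cdots1)$.
\end{proof}

The change in $Y$ at step $i$ is
\begin{equation}\label{einc}
Y_i-Y_{i-1}=
\begin{cases}
\eta_i & \mbox{if $v_i\notin S\cup V_{i-1}$ and $Y_{i-1}>0$,}\\
\eta_i+2 & \mbox{if $v_i\notin S\cup V_{i-1}$ and $Y_{i-1}=0$,}\\
0\mbox{ or }-2 & \mbox{if $v_i\in S\cup V_{i-1}$.}
\end{cases}
\end{equation}
We compare $Y$ with two quantities that depend on the samples alone:
\[
F_t=\sum_{v\in V_t}(d_v-2),\qquad W_t=\sum_{i\le t:\ v_i\in V_{i-1}}d_{v_i}.
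\]

Suppose first that $Y_0,\dots,Y_{t-1}$ are all positive. Then (\ref{einc}) gives $Y_t\le d(S)+\sum_{v\in V_t\setminus S}(d_v-2)$. Each term of $F_t$ missing from this sum is at least $-1$, and there are at most $|S|\le d(S)$ of them. So
\begin{equation}\label{eup}
Y_t\le2d(S)+F_t\qquad\mbox{if $Y_0,\dots,Y_{t-1}>0$.}
\end{equation}

Suppose instead that $S=\emptyset$. By (\ref{einc}), the change in $Y$ is at least $\eta_i$ if $v_i\notin V_{i-1}$, and at least $-2=\eta_i-d_{v_i}$ otherwise. Summing from step $s+1$, and using $Y_s\ge0$, we get
\begin{equation}\label{elow}
Y_{s+u}\ge\sum_{i=s+1}^{s+u}\eta_i-W_{s+u}\qquad\mbox{for all $s,u\ge0$, if $S=\emptyset$.}
\end{equation}

\section{Moments of $W_t$ and $F_t$}

\begin{lemma}\label{lW}
$\Ex W_t\le 8t^2R/(\z n)$.
\end{lemma}

\begin{proof}
For $j<i$ we have $\Pr[v_j=v_i=v]=d_v^2/m^2$. So $\Ex W_t\le\binom t2\sum_v d_v^3/m^2$, and Lemma \ref{lobs}(a,b) gives the bound.
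\end{proof}

\begin{lemma}\label{lF}
$\Var(F_t)\le tR$. If $2\le t\le m/(2\D)$, then also
\[
\Ex F_t\le\max\left(tQ,\frac{tQ}2\right)-\frac{t^2R}{8m}.
\]
\end{lemma}

\begin{proof}
Leaving out the sample $x_i$ changes $F_t$ by $0$ or $\eta_i$. So the Efron--Stein Inequality gives $\Var(F_t)\le\sum_{i\le t}\Ex\eta_i^2=tR$.

For the mean, let $g(x)=\sum_{i=0}^{t-1}(1-x/m)^i$, so that $\Pr[v\in V_t]=d_v\,g(d_v)/m$. For $0\le x\le\D$ and $0\le i\le t$ we have $1\ge(1-x/m)^i\ge1-t\D/m\ge\frac12$. Hence $t/2\le g(2)\le t$, and $g'\le-\binom t2/(2m)\le-t^2/(8m)$ on $[0,\D]$. By the mean value theorem,
\[
(d_v-2)\,g(d_v)\le(d_v-2)\,g(2)-\frac{t^2}{8m}(d_v-2)^2 .
\]
Multiplying by $d_v/m$ and summing over $v$ gives $\Ex F_t\le g(2)Q-t^2R/(8m)$.
\end{proof}

\section{Proof of Theorems \ref{t1}(b) and \ref{t2}(a)}\label{sup}

A random set $S$ of density $1/t$ is likely to meet any component with more than $t$ vertices. But if $F_t$ is very negative, then (\ref{eup}) shows that everything reachable from $S$ is exhausted within $t$ steps. This gives both upper bounds.

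\begin{lemma}\label{lup}
If $\mu:=-\Ex F_t>0$, then
\[
\Pr[\,|\cm|\ge t+2]\le\frac{8m}{t\mu}+\frac{8tR}{\mu^2}.
\]
\end{lemma}

\begin{proof}
Put each vertex in $S$ with probability $1/t$, independently of the other vertices and of the samples, and run the process. By Lemma \ref{lunif} the configuration has the same law for every value of $S$, so it is independent of $S$. Let ${\cal E}$ be the event that $|\cm|\ge t+2$ and $S$ meets $\cm$. Since $1-(1-1/t)^t\ge\frac12$,
\[
\Pr[{\cal E}]\ge\tfrac12\Pr[\,|\cm|\ge t+2].
\]

If $Y_i=0$ for some $i\le t$, then every component meeting $S$ is complete after step $i$. Such a component has at most $t$ edges, and so at most $t+1$ vertices. Thus ${\cal E}$ implies $Y_0,\dots,Y_t>0$, and then $2d(S)+F_t>0$ by (\ref{eup}). Now $\Ex\,d(S)=m/t$ and $\Var(F_t)\le tR$. By Markov's and Chebyshev's inequalities,
\[
\Pr[{\cal E}]\le\Pr\left[d(S)>\frac\mu4\right]+\Pr\left[F_t>-\frac\mu2\right]\le\frac{4m}{t\mu}+\frac{4tR}{\mu^2}.
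\]
\end{proof}

In both applications $b\ge1$ is a large constant and $2\le t\le2bT$. By (\ref{esc}) we then have $t\D\le2bn/\ln n\le m/2$, so Lemma \ref{lF} applies.

\medskip
\noindent{\bf Proof of Theorem \ref{t1}(b).}
Take $b\ge48\lambda$ and $t=\lceil bT\rceil$. Then $Q\le\lambda q=\lambda RT/n\le tR/(16m)$, so Lemma \ref{lF} gives $\mu\ge t^2R/(16m)$. By Lemma \ref{lup} and the identity $RT^3=n^2$,
\[
\Pr[\,|\cm|\ge2bT]\le\frac{(128+2048)m^2}{t^3R}\le\frac{20000}{b^3}.
\]
Choose $b$ to make this less than $\e/3$, set $B=2b$, and apply Proposition \ref{pcm}.
\proofend

\noindent{\bf Proof of Theorem \ref{t2}(a).}
We need only $Q\le-q$. Take $t=\lceil b\sqrt{n/|Q|}\,\rceil$, and note that $\sqrt{n/|Q|}\le\sqrt{n/q}=T$. Lemma \ref{lF} gives $\mu\ge t|Q|/2$. By Lemma \ref{lup} and the bound $|Q|^{3/2}\ge q^{3/2}=R/\sqrt n$,
\[
\Pr\left[|\cm|\ge2b\sqrt{n/|Q|}\right]\le\frac{16m}{t^2|Q|}+\frac{32R}{tQ^2}\le\frac{48}{b^2}+\frac{32}{b}.
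\]
Again choose $b$ to make this less than $\e/3$, set $B=2b$, and apply Proposition \ref{pcm}.
\proofend

\section{Proof of Theorems \ref{t1}(a) and \ref{t3}}\label{slow}

Assume only that $Q\ge-\lambda q$, and let $L=\max(1,Q/q)$. We will find $a=a(\lambda,\e,\z)>0$ such that
\begin{equation}\label{egoal}
\Pr[\,|\cm|\ge aLT/2]\ge1-2\e .
\end{equation}
Since $LT=\max(T,\,Qn/R)$, both theorems follow with $A=a/3$, after replacing $\e$ by $\e/7$ and applying Proposition \ref{pcm}. (For Theorem \ref{t3}, take $\lambda=1$.)

The idea is to cut time into blocks. In some block the i.i.d.\ walk in (\ref{elow}) rises and then stays high. If the blocks are short enough, then neither $W$ nor a negative drift can cancel the rise.

Choose an integer $J$ with $(1-\frac1{2000})^J\le\e$, and put $K=32J^2/(\z\e)$. Then choose $a>0$ so that
\[
4Ka\le1\qquad\mbox{and}\qquad2(2\lambda+1)\sqrt a<1 .
\]
Let $t=\lceil aLT\rceil\le2aLT$, and run the process with $S=\emptyset$.

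First we bound $W:=W_{2Jt}$. Lemma \ref{lW} gives $\Ex W\le\e Kt^2R/n$. So, by Markov's inequality and (\ref{esc}), with probability at least $1-\e$ we have
\begin{equation}\label{eW}
W\le\frac{Kt^2R}{n}\le2KaLqt\le\frac{Lqt}2\le\frac t2 .
\end{equation}
The last step holds because $Lq=\max(q,Q)\le1$.

Next we find the block. Let $\sigma^2=t\,\Var(\eta_1)=t(R-Q^2)$. By Lemma \ref{lobs}(b), $\sigma^2\ge tR/2\ge aRT/2$. So $|\eta_i-Q|\le2\D=o(\sigma)$ by (\ref{esc}). Call $s\in\{0,2t,\dots,2(J-1)t\}$ {\em good} if
\[
\sum_{i=s+1}^{s+u}(\eta_i-Q)\ge\sigma\qquad\mbox{for all $t\le u\le2t$.}
\]
This holds if the first $t$ terms add up to more than $3\sigma$, and all partial sums of the next $t$ terms are at least $-2\sigma$. By the Berry--Esseen Theorem and Kolmogorov's Inequality, $s$ is therefore good with probability at least $\frac34\Pr[{\cal N}>3]-o(1)\ge\frac1{2000}$. These $J$ events involve disjoint sets of samples, so they are independent. Hence some $s$ is good with probability at least $1-\e$.

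Suppose that $s$ is good and that (\ref{eW}) holds. By (\ref{elow}),
\[
Y_{s+u}\ge\sigma+uQ-W\qquad\mbox{for all $t\le u\le2t$.}
\]
The right side is positive. Indeed, if $Q\ge q$ then $uQ\ge Lqt\ge W$. If $Q<q$ then $L=1$, so $(qt)^2\le2aq^2Tt=2aRt\le4a\sigma^2$, and
\[
W-uQ\le(2\lambda+1)qt\le2(2\lambda+1)\sqrt a\,\sigma<\sigma .
\]

Thus $Y$ is positive from time $s+t$ to time $s+2t$. When $Y$ leaves zero, the active copies all belong to one vertex. Until $Y$ returns to zero, each newly discovered vertex is joined to an active copy. So all the vertices discovered in steps $s+t+1,\dots,s+2t$ lie in one component. Each of these $t$ steps either discovers a vertex or adds at least $1$ to $W$. The component therefore has at least $t-W\ge t/2\ge aLT/2$ vertices, which proves (\ref{egoal}).
\proofend

\section{Proof of Theorem \ref{t2}(b)}\label{scyc}

A connected graph with more than one cycle contains a subdivision of one of three multigraphs: a triple edge, two loops joined by an edge, or two loops at one vertex. We bound the expected number of such subdivisions in the configuration. Let $\nu=1+Q=1-|Q|$, so that
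\[
\sum_v d_v(d_v-1)=\nu m,\qquad\sum_v d_v(d_v-1)(d_v-2)=m(R+Q)\le mR .
\]

Consider either of the first two shapes. Choose the two branch vertices, each with an ordered triple of its copies, in at most $(mR)^2$ ways. The shape determines how these six copies are linked by three paths. Let the paths have $\ell_1,\ell_2,\ell_3\ge0$ interior vertices, and put $\ell=\ell_1+\ell_2+\ell_3$.

Choose the interior vertices one by one, each with an ordered pair of its copies. The branch vertices account for at least $12$ in the sum $\sum_v d_v(d_v-1)$, and each interior vertex accounts for at least $2$. So when $i$ interior vertices have been chosen, the number of choices for the next one and its copies is at most
\[
\nu m-12-2i\le\nu(m-7-2i).
\]
The $\ell+3$ pairs that we have specified are all present with probability
\[
\frac1{(m-1)(m-3)(m-5)}\prod_{i=0}^{\ell-1}\frac1{m-7-2i}.
\]
Hence the expected number of subdivisions of this shape is at most
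\[
\frac{(mR)^2}{(m-5)^3}\sum_{\ell_1,\ell_2,\ell_3\ge0}\nu^{\ell_1+\ell_2+\ell_3}=\frac{(mR)^2}{(m-5)^3|Q|^3}.
\]

The third shape has one branch vertex with an ordered quadruple of copies, chosen in at most $\D mR$ ways. This vertex again accounts for at least $12$ in $\sum_v d_v(d_v-1)$. There are now two paths and $\ell+2$ pairs, so the same count gives $\D mR/((m-3)^2Q^2)$.

Adding the three bounds, and using $m\ge n$ and Proposition \ref{pcm}, we obtain the first bound in Theorem \ref{t2}(b). The second follows from $|Q|>\omega q$, since $nq^3=R^2$ and $\D R/(nq^2)=\D/(nR)^{1/3}\le1/\ln n$.
\proofend

Finally we show that the bound stated in \cite{hm} cannot hold for every $\omega$.

\begin{proposition}\label{pex}
Let $\z=\frac1{20}$ and $\omega=n^{1/3}/50$. For all large $n$ there is a degree sequence satisfying Condition D, with $Q<-\omega n^{-1/3}R^{2/3}$, whose random graph has a component with more than one cycle with probability $\Omega(n^{-4/5})$. This exceeds $20/\omega^3=O(1/n)$.
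\end{proposition}

\begin{proof}
Give one vertex $w$ degree $\D=n^{3/10}+O(1)$, chosen to make $m$ even. Give the other vertices degrees $1,2,3$ in proportions tending to $0.40$, $0.48$, $0.12$. Then $Q\to-\frac1{43}$ and $R\to\frac{19}{43}$, so the hypotheses hold.

Call a triangle {\em special} if it consists of $w$ and two vertices of degree two. There are $\Theta(\D^4n^4)$ sets of six pairs of copies that form two special triangles, and each set is present with probability $\Theta(n^{-6})$. Given such a set, the remaining pairs form a uniform configuration on the remaining copies. That configuration is simple with probability at least $\frac13$, by Janson's formula. Its expected number of special triangles is $O(\D^2n^2/n^3)=o(1)$.

So, with conditional probability at least $\frac14$, the whole multigraph is simple and has no special triangles other than the two specified. These events are disjoint for different sets of six pairs. Thus, with probability $\Omega(\D^4/n^2)=\Omega(n^{-4/5})$, the multigraph is simple and has two triangles through $w$. Conditioning on simplicity can only increase this probability.
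\end{proof}

\end{document}
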